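\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\sub}{\underline{\varphi}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short construction of K\"ahler-Einstein metrics near an isolated log canonical singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Datar, Fu and Song on the Dirichlet problem for K\"ahler-Einstein metrics near an isolated log canonical (non-log terminal) singularity. The first and second order estimates come from differentiating the equation along holomorphic vector fields and applying the maximum principle, with no weights or auxiliary functions. The proof also improves the coefficient $2n+\epsilon$ in the lower bound for the potential to $2n$.
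\end{abstract}

\maketitle

\section{Introduction}

By the work of Aubin \cite{A} and Yau \cite{Y}, a compact manifold with ample canonical bundle carries a K\"ahler-Einstein metric of negative scalar curvature. Eyssidieux-Guedj-Zeriahi \cite{EGZ} extended this to varieties with log terminal singularities, and Berman-Guenancia \cite{BG} to the log canonical case, where the potential is no longer bounded. Datar, Fu and Song \cite{DFS} solved the corresponding local problem near an isolated log canonical singularity. In this paper we give a simpler proof of their theorem.

Let $(X,p)\subset(\mathbb C^N,0)$ be an isolated algebraic singularity of dimension $n\geq 2$ which is log canonical but not log terminal. Let $\rho\geq 0$ be a smooth strictly plurisubharmonic (PSH) function on $\mathbb C^N$ with $\rho(0)=0$. Fix a small $a>0$ such that
$$\cU=X\cap\{\rho<a\}\subset\subset X$$
has smooth strongly pseudoconvex boundary. Choose a generator $\nu$ of a Cartier multiple $rK_X$ near $\overline\cU$, and let $\Omega_X=|\nu\wedge\overline\nu|^{1/r}$ be the associated volume form. Given $\psi\in C^\infty(\partial\cU)$, we look for a function $\varphi$, continuous on $\overline\cU\setminus\{p\}$, such that
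\begin{equation}\label{eq}
\begin{cases}
(\ddbar\varphi)^n=e^\varphi\,\Omega_X & \text{in } \cU\setminus\{p\},\\
\varphi=\psi & \text{on } \partial\cU.
\end{cases}
\end{equation}
Let $\pi:Y\to X$ be a log resolution which is an isomorphism away from $p$, with exceptional divisor $D=\pi^{-1}(p)$. We identify $Y\setminus D$ with $X\setminus\{p\}$. Let $\sigma_D$ be a defining section of $D$, and $h_D$ a hermitian metric with $|\sigma_D|_{h_D}<1$ over $\overline\cU$.

\begin{theorem}\label{main}
For every $\psi\in C^\infty(\partial\cU)$ there is a function $\varphi_{\KE}$ with the following properties.
\begin{enumerate}
\item $\varphi_{\KE}$ is PSH on $\pi^{-1}(\cU)$ and smooth on $\pi^{-1}(\cU)\setminus D$.
\item There is a constant $C$ such that, on $\pi^{-1}(\cU)\setminus D$,
$$C\geq\varphi_{\KE}\geq-2n\log\bigl(-\log|\sigma_D|^2_{h_D}\bigr)-C.$$
\item $\varphi_{\KE}$ solves \eqref{eq}, and $\omega_{\KE}=\ddbar\varphi_{\KE}$ is a K\"ahler-Einstein metric of finite volume on $\cU\setminus\{p\}$.
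\item All Lelong numbers of $\varphi_{\KE}$ on $\pi^{-1}(\cU)$ vanish, and $\varphi_{\KE}(x)\to-\infty$ as $x\to D$.
\end{enumerate}
Moreover, $\varphi_{\KE}$ is the only solution of \eqref{eq} satisfying $(1)$ and $(2)$, even if $2n$ in $(2)$ is replaced by an arbitrary larger constant.
\end{theorem}

This is \cite[Theorem 1.1]{DFS}, except that there the coefficient in (2) is $2n+\epsilon$, with a constant depending on $\epsilon$.

The main work in \cite{DFS} is to bound the derivatives of approximate solutions while the equation degenerates along $D$. This is done by a weighted gradient estimate in the style of B\l ocki \cite{Bl} and Phong-Sturm \cite{PS}, followed by a weighted Aubin-Yau estimate. The same estimates are used for log terminal singularities in \cite{Fu}. We use the same approximating equations, but neither of these estimates. Since $X$ is Stein, the holomorphic vector fields on $Y$ that vanish on $D$ span the tangent bundle away from $D$. If $V$ is such a field, $\omega=\ddbar u$ is an approximate solution and $L=\Delta_\omega-1$, then
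$$L(Vu)=F,\qquad L(\overline VVu)\geq\overline VF,$$
where $F$ is an explicit function with $F$ and $\overline VF$ uniformly bounded. The maximum principle therefore reduces both estimates to $\partial\cU$, where they are classical. Finiteness of the volume then follows from Stokes' formula.

\begin{remark}
Differentiating a Monge-Amp\`ere equation along holomorphic symmetries is an old idea in $\mathbb C^n$ \cite{BT,CKNS}. Berman \cite{Be} used vector fields vanishing along a divisor to prove $C^{1,1}$ regularity of envelopes on big line bundles, and this is the closest precedent known to us. Our lower barrier is of Carlson-Griffiths type \cite{CG}, as is the one in \cite{DFS}. For stable varieties, related lower bounds are due to Di Nezza-Guedj-Guenancia \cite{DGG} and Tang \cite{T}. In particular \cite[Theorem C]{T} has no $\epsilon$-loss when there is a log crepant resolution by smooth blow-ups. We do not discuss completeness of $\omega_{\KE}$; see \cite{DFS} for surfaces and \cite{FS} for the projective setting.
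\end{remark}

Section 2 contains the whole proof. In \S2.1 we set up the approximation and state the three analytic results that we quote. All three concern nondegenerate equations with smooth data, and \cite{DFS} relies on them as well. We prove the $C^0$-estimate in \S2.2, and the derivative estimates and Theorem \ref{main} in \S2.3.

\section{K\"ahler-Einstein metrics near log canonical singularities}

\subsection{The set-up}

We may assume that $X$ is Stein and that $p$ is its only singular point. We are also free to choose the resolution. Indeed, $\pi^*|z|^2$ vanishes exactly on $D$, so by the Nullstellensatz
\begin{equation}\label{indep}
\log\bigl(-\log|\sigma_D|^2_{h_D}\bigr)=\log\bigl(-\log|z|^2\bigr)+O(1)\quad\text{near } D,
\end{equation}
whatever positive multiplicities are given to the components of $D$. Thus (2) does not depend on $\pi$. The statements about extension across $D$ and Lelong numbers will be deduced from (2) on an arbitrary resolution.

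By Hironaka's theorem we can take $\pi$ to be a composition of blow-ups with centres over $p$. Write $D=\sum_{i=1}^mD_i$. Then $-\sum\alpha_iD_i$ is $\pi$-ample for some integers $\alpha_i\geq1$. Hence, on the compact manifold with boundary $M=\pi^{-1}(\overline\cU)$, we can choose defining sections $\sigma_i$ of $D_i$ and hermitian metrics such that, with
$$\ell_i=\log|\sigma_i|^2\leq-1,\qquad \tau=\sum_i\alpha_i\ell_i,\qquad t=-\tau\geq 1,$$
the form $\theta=\ddbar\tau$ extends from $M\setminus D$ to a K\"ahler form on $M$. By \eqref{indep}, we may use $\log t$ in place of $\log(-\log|\sigma_D|^2_{h_D})$.

The hypothesis on the singularity means that
$$\Omega_X=\prod_i|\sigma_i|^{2a_i}\,\Omega_Y,\qquad \min_ia_i=-1,$$
where $\Omega_Y$ is a smooth positive volume form on $M$. For $0<s\leq1$ put $\Omega_s=\prod_i(|\sigma_i|^2+s)^{a_i}\,\Omega_Y$. As in \cite{DFS}, we consider on $M$ the problem
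\begin{equation}\label{eqs}
\omega_s:=s\theta+\ddbar\varphi_s>0,\qquad \omega_s^n=e^{\varphi_s}\Omega_s,\qquad \varphi_s|_{\partial M}=\psi.
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $s$. Since $a_i\geq-1$,
\begin{equation}\label{lc}
\Omega_s\leq C\prod_i|\sigma_i|^{-2}\,\theta^n.
\end{equation}
We write $W=M\cap\{\rho\geq a/2\}$. This is a compact neighbourhood of $\partial M$ disjoint from $D$.

We shall quote the following results. In the first two, $(M,\theta)$ and $W$ are as above.

\begin{theorem}[Existence, {\cite[Theorem 1.1]{GL}}]\label{exist}
Let $\chi$ be a smooth real $(1,1)$-form and $\mu$ a smooth positive volume form on $M$. Suppose that $w\in C^\infty(M)$ satisfies $\chi+\ddbar w>0$ and $(\chi+\ddbar w)^n\geq e^w\mu$. Then there is $u\in C^\infty(M)$ with $\chi+\ddbar u>0$, $(\chi+\ddbar u)^n=e^u\mu$, and $u=w$ on $\partial M$.
\end{theorem}

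\begin{theorem}[Boundary estimate, {\cite[\S1.3]{CKNS}}]\label{bdry}
Let $u,\underline u\in C^\infty(W)$ be strictly PSH, with $(\ddbar u)^n=e^f\theta^n$ and $u\geq\underline u$ on $W$, and $u=\underline u$ on the strongly pseudoconvex boundary $\partial M$. Suppose that
$$\ddbar\underline u\geq\Lambda^{-1}\theta,\qquad \|u\|_{C^1(W)}+\|f\|_{C^1(W)}+\|\underline u\|_{C^4(W)}\leq\Lambda.$$
Then $|\nabla^2u|\leq C(\Lambda,W,\theta)$ on $\partial M$.
\end{theorem}

This estimate is proved in a coordinate neighbourhood of each boundary point; see also \cite{G}, \cite{Bou} and \cite[Appendix]{GGZ}.

\begin{theorem}[Evans-Krylov and Schauder estimates, see \cite{W}]\label{EK}
Let $u$ be a smooth strictly PSH function on the unit ball $B\subset\mathbb C^n$, with $\log\det(u_{j\bar k})=u+f$ and $|u|+|\Delta u|\leq\Lambda$. Then for every $k\geq2$ the norm $\|u\|_{C^k(\frac12B)}$ is bounded in terms of $n$, $k$, $\Lambda$ and $\|f\|_{C^k(B)}$.
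\end{theorem}

To impose the boundary values we use the following device. Given $w\in C^\infty(M\setminus D)$, fix $\psi_w\in C^\infty(M)$ supported in $\{\rho>a/2\}$ and equal to $\psi-w$ on $\partial M$. For $A>0$ set
$$w_A=w+\psi_w+A(\rho-a).$$
Then $w_A=\psi$ on $\partial M$ and, with $c$ and $C$ independent of $A$,
\begin{equation}\label{glue}
\begin{aligned}
&\ddbar w_A\geq\ddbar w, && w_A\leq w-Aa/2 &&\text{outside } W,\\
&\ddbar w_A\geq(cA-C)\theta, && w_A\leq C &&\text{on } W.
\end{aligned}
\end{equation}

\begin{lemma}
For each $s\in(0,1]$, problem \eqref{eqs} has a solution $\varphi_s\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Take $w=0$. By \eqref{glue}, if $A$ is large depending on $s$, then $s\theta+\ddbar w_A>0$ and $(s\theta+\ddbar w_A)^n\geq e^{w_A}\Omega_s$ on $M$. Apply Theorem \ref{exist}.
\end{proof}

\subsection{The $C^0$-estimate}

We need only the simplest form of the comparison principle.

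\begin{lemma}\label{comp}
Let $\chi$ be a smooth real $(1,1)$-form and $\mu$ a positive volume form on $M\setminus D$. Let $u,w$ be continuous on $M\setminus D$ and smooth in its interior, with
$$\chi+\ddbar u>0,\qquad(\chi+\ddbar u)^n\geq e^u\mu,\qquad(\chi+\ddbar w)^n=e^w\mu.$$
If $u\leq w$ on $\partial M$ and $u-w\to-\infty$ along $D$, then $u\leq w$.
\end{lemma}

\begin{proof}
Otherwise $u-w$ has a positive maximum at an interior point of $M\setminus D$. At that point $0<\chi+\ddbar u\leq\chi+\ddbar w$, so $e^u\mu\leq e^w\mu$, a contradiction.
\end{proof}

\begin{proposition}\label{c0}
There are $h\in C^\infty(M)$ and a strictly PSH function $\sub\in C^\infty(M\setminus D)$, both independent of $s$ and equal to $\psi$ on $\partial M$, such that
$$\sub\leq\varphi_s\leq h,\qquad \sub=-2n\log t+O(1).$$
In particular $|d\varphi_s|\leq C$ on $\partial M$.
\end{proposition}

\begin{proof}
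Let $h$ solve $\operatorname{tr}_\theta\ddbar h=-n$ with $h=\psi$ on $\partial M$. Since $\operatorname{tr}_\theta\ddbar\varphi_s>-n$, we have $\varphi_s\leq h$.

For the lower bound, set $\tau_0=\tau$ and $\tau_i=\tau+\delta\ell_i$ for $1\leq i\leq m$. Here $\delta\in(0,1]$ is fixed so small that $\ddbar\tau_i\geq\theta/2$ on $M\setminus D$. Note that $t\leq-\tau_i\leq2t$. Define
$$v=-\frac{2n}{m+1}\sum_{i=0}^m\log(-\tau_i)=-2n\log t+O(1).$$
Since $\partial\tau_i-\partial\tau_0=\delta\,\partial\ell_i$, the Cauchy-Schwarz inequality gives
$$\ddbar v=\frac{2n}{m+1}\sum_{i=0}^m\left(\frac{\ddbar\tau_i}{-\tau_i}+\frac{\sqrt{-1}\partial\tau_i\wedge\dbar\tau_i}{\tau_i^2}\right)\geq\frac{c}{t^2}\Bigl(\theta+\sum_{i=1}^m\sqrt{-1}\partial\ell_i\wedge\dbar\ell_i\Bigr).$$
Take a chart in which $D=\{\zeta_1\cdots\zeta_k=0\}$, numbering the components so that $D_j=\{\zeta_j=0\}$. There $\partial\ell_j-d\zeta_j/\zeta_j$ is smooth for $j\leq k$. So the last bracket dominates a positive multiple of
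$$\sum_{j\leq k}\frac{\sqrt{-1}\,d\zeta_j\wedge d\bar\zeta_j}{|\zeta_j|^2}+\sum_{j>k}\sqrt{-1}\,d\zeta_j\wedge d\bar\zeta_j.$$
Covering $M$ by finitely many such charts and using \eqref{lc}, we get
$$(\ddbar v)^n\geq c\,t^{-2n}\prod_i|\sigma_i|^{-2}\,\theta^n\geq c'\,e^v\Omega_s,$$
with $c'>0$ independent of $s$. By \eqref{glue}, there is a large $A$, independent of $s$, such that $\sub:=v_A$ is strictly PSH and
$$(s\theta+\ddbar\sub)^n\geq(\ddbar\sub)^n\geq e^{\sub}\,\Omega_s\quad\text{on } M\setminus D.$$
Since $\sub\to-\infty$ along $D$ and each $\varphi_s$ is bounded, Lemma \ref{comp} gives $\sub\leq\varphi_s$. The last assertion holds because $\sub$, $\varphi_s$ and $h$ agree on $\partial M$.
\end{proof}

\subsection{Further estimates and proof of Theorem \ref{main}}

\begin{lemma}\label{fields}
There are holomorphic vector fields $V_1,\dots,V_l$ on $Y$ which vanish on $D$ and span $T^{1,0}Y$ at every point of $M\setminus D$.
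\end{lemma}

\begin{proof}
The sheaf $\pi_*(T_Y\otimes\cO_Y(-D))$ is coherent because $\pi$ is proper, and it is the tangent sheaf on $X\setminus\{p\}$. As $X$ is Stein, Cartan's Theorem A shows that finitely many global sections generate it over the compact set $\overline\cU$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $V$ be a holomorphic vector field on $Y$ vanishing on $D$. Then
$$\max_M|V\varphi_s|\leq\max_{\partial M}|V\varphi_s|+C,\qquad \max_M|V|^2_{\omega_s}\leq\max_{\partial M}|V|^2_{\omega_s}+C.$$
\end{proposition}

\begin{proof}
If $D_i=\{\zeta_1=0\}$ locally, then $V\zeta_1/\zeta_1$ is holomorphic. Hence each $V\ell_i$, and so also $V\tau$, extends smoothly to $M$. For a volume form $\mu$, which we identify with its density in local coordinates, let $\dv_\mu V=\partial_jV^j+V\log\mu$. This does not depend on the coordinates. Define smooth functions on $M$ by
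$$G=V\varphi_s+sV\tau,\qquad Q=|V|^2_{\omega_s},\qquad F=\dv_{\Omega_s}V-sV\tau.$$
With $q_i=|\sigma_i|^2/(|\sigma_i|^2+s)\in[0,1]$, we have
$$F=\dv_{\Omega_Y}V+\sum_i(a_iq_i-s\alpha_i)\,V\ell_i,\qquad \overline Vq_i=q_i(1-q_i)\,\overline{V\ell_i}.$$
Therefore
\begin{equation}\label{F}
|F|+|\overline VF|\leq C\quad\text{on } M.
\end{equation}

Write $\omega_s=\sqrt{-1}g_{j\bar k}\,d\zeta_j\wedge d\bar\zeta_k$ and $\Delta_s=g^{j\bar k}\partial_j\partial_{\bar k}$. On $M\setminus D$ the function $u=\varphi_s+s\tau$ satisfies $u_{j\bar k}=g_{j\bar k}$. Since $V$ is holomorphic, $G=Vu$ and $Q=\overline VG$. Applying $V$ to the logarithm of equation \eqref{eqs} gives
\begin{equation}\label{first}
\Delta_sG=V\log\det g+\partial_jV^j=V\varphi_s+\dv_{\Omega_s}V=G+F.
\end{equation}
The function $\partial_jV^j$ is holomorphic, so it is annihilated by $\overline V$. Hence Bochner's formula and \eqref{first} give
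\begin{equation}\label{second}
\Delta_sQ=|\nabla V|^2_{\omega_s}-\Ric_{\omega_s}(V,\overline V)\geq\overline V(V\log\det g)=\overline V(G+F)=Q+\overline VF.
\end{equation}
By continuity, $\Delta_sG=G+F$ and $\Delta_sQ\geq Q+\overline VF$ hold on all of $M$.

At an interior maximum of $Q$ we get $Q\leq|\overline VF|$. Likewise, for a constant $\lambda$ with $|\lambda|=1$, at an interior maximum of $\operatorname{Re}(\lambda G)$ we get $\operatorname{Re}(\lambda G)\leq|F|$. Both estimates now follow from \eqref{F} and the boundedness of $V\tau$.
\end{proof}

\begin{corollary}\label{ck}
We have $\omega_s\leq C\theta$ at all points of $\partial M$. Moreover $\|\varphi_s\|_{C^k(K)}\leq C_{k,K}$ for every $k$ and every compact set $K\subset\cU\setminus\{p\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{c0} and the first estimate of Proposition \ref{key}, $|V_j\varphi_s|\leq C$ on $M$ for each $j$. The $V_j$ span the tangent bundle over the compact set $W$, so $\|\varphi_s\|_{C^1(W)}\leq C$. Theorem \ref{bdry} now applies, with $\Lambda$ independent of $s$, to
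$$u=\varphi_s+s\tau,\qquad\underline u=\sub+s\tau,\qquad f=\varphi_s+\log(\Omega_s/\theta^n).$$
It gives $\omega_s\leq C\theta$ at the points of $\partial M$.

The second estimate of Proposition \ref{key} then yields $|V_j|^2_{\omega_s}\leq C$ on $M$. Hence $0<\omega_s\leq C_K\theta$ on each compact set $K\subset M\setminus D$. On such sets $\varphi_s$ is uniformly bounded by Proposition \ref{c0}, and $\log(\Omega_s/\theta^n)$ is uniformly bounded with all its derivatives. Apply Theorem \ref{EK} to $\varphi_s+s\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{ck}, for some sequence $s\to0$ the functions $\varphi_s$ converge in $C^\infty_{\rm loc}(\cU\setminus\{p\})$ to a PSH function $\varphi=\varphi_{\KE}$ with $(\ddbar\varphi)^n=e^\varphi\Omega_X$. By Proposition \ref{c0}, $\sub\leq\varphi\leq h$. This proves (2), and shows that $\varphi$ is continuous up to $\partial\cU$ with boundary value $\psi$. Being bounded above, $\varphi$ extends across $D$ as a PSH function, which proves (1).

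\smallskip
\emph{Part (3).} The equation forces $\omega_{\KE}>0$, and $\Ric(\omega_{\KE})=-\omega_{\KE}$ because $\ddbar\log\Omega_X=0$. By Stokes' formula,
$$\int_M\omega_s^n=s^n\int_M\theta^n+\int_{\partial M}\sqrt{-1}\,\dbar\varphi_s\wedge\sum_{k=0}^{n-1}\omega_s^k\wedge(s\theta)^{n-1-k}.$$
The right-hand side is bounded by Proposition \ref{c0} and Corollary \ref{ck}. Fatou's lemma gives $\int_{\cU\setminus\{p\}}\omega_{\KE}^n<\infty$.

\smallskip
\emph{Part (4).} Let $y\in D$. In a chart centred at $y$, take a line through $y$ that is not contained in $D$. Along it, (2) gives $\varphi(x)\geq-2n\log(-\log|x|)-C$. So the Lelong number $\liminf_{x\to y}\varphi(x)/\log|x|$ is zero. At points outside $D$ it is zero because $\varphi$ is smooth.

For the limit we argue as in \cite{DFS} and \cite[Lemma 2.7]{BG}. By the maximum principle, $\varphi$ is constant on each compact manifold $D_i$. Since $X$ is normal, $D$ is connected, so $\varphi|_D$ is a single constant $\kappa\in[-\infty,\infty)$. Choose a component with $a_i=-1$, and a small polydisc $P$ in which this component is $\{\zeta_1=0\}$ and which meets no other component. The function $e^\varphi$ is PSH, so its mean over each circle $\{|\zeta_1|=\mathrm{const}\}$, with $\zeta_2,\dots,\zeta_n$ fixed, is at least $e^\kappa$. With $dV$ the Lebesgue measure, part (3) gives
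$$\infty>\int_{P\setminus D}e^\varphi\,\Omega_X\geq c\int_{P\setminus D}\frac{e^\kappa}{|\zeta_1|^2}\,dV.$$
As $|\zeta_1|^{-2}$ is not integrable, $\kappa=-\infty$. By upper semicontinuity and compactness of $D$, $\varphi(x)\to-\infty$ as $x\to D$. This says that $\varphi\to-\infty$ at $p$, so it holds on every resolution.

\smallskip
\emph{Uniqueness.} Let $\varphi$ and $\varphi'$ be two solutions of \eqref{eq} which satisfy (1) and lie between $-B\log t-C$ and $C$ for some $B$. For $\epsilon>0$ put $u=\varphi+\epsilon\tau$. Since $\tau$ is negative and strictly PSH, we have $\ddbar u>0$ and $(\ddbar u)^n\geq e^u\Omega_X$, with $u\leq\varphi'$ on $\partial M$. Also
$$u-\varphi'\leq2C+B\log t-\epsilon t\longrightarrow-\infty\quad\text{along } D.$$
Lemma \ref{comp} gives $u\leq\varphi'$. Letting $\epsilon\to0$ gives $\varphi\leq\varphi'$, and by symmetry $\varphi=\varphi'$.
\end{proof}

\end{document}
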